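\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic metrics on NHYM bundles by minimization]
{Harmonic metrics on non-Hermitian Yang-Mills bundles by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 58E20}
\keywords{non-Hermitian Yang-Mills connection, harmonic metric, direct method}

\begin{abstract}
We give a short proof of the theorem of Pan, Shen and Zhang that a non-Hermitian
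Yang-Mills bundle over a compact K\"ahler manifold carries a harmonic metric exactly
when it is semisimple. The metric is found by minimizing the energy under a pointwise
bound. The proof uses only linear analysis and no curvature identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a complex vector bundle of rank $r$ with a connection $D$ over a compact
connected Riemannian manifold $(X,g)$ without boundary. A Hermitian metric $H$
determines an $H$-self-adjoint form $\psi_H\in\Omega^1(\End(E))$ by
\begin{equation}\label{eq:def}
2H(\psi_Hv,w)=H(Dv,w)+H(v,Dw)-d\big(H(v,w)\big),
\end{equation}
and the connection $D_H=D-\psi_H$ is unitary. The energy
\begin{equation}\label{eq:energy}
\cE(H)=\frac12\int_X|\psi_H|_H^2
\end{equation}
measures how far $D$ is from preserving $H$.

For flat $D$, Donaldson (\cite{Don2}) and Corlette (\cite{Cor}) showed that $\cE$ has a
critical point exactly when $D$ is semisimple. Together with the work of Hitchin
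(\cite{Hit}) and Simpson (\cite{Sim}), this underlies non-abelian Hodge theory. To allow
nonzero Chern classes, Kaledin and Verbitsky (\cite{KV}) considered connections over a
K\"ahler manifold $(X,\omega)$ whose curvature $F_D$ has type $(1,1)$ and satisfies
$\sqrt{-1}\Lambda_\omega F_D=\lambda\Id$ for a constant $\lambda$. Such a pair $(E,D)$ is
a non-Hermitian Yang-Mills (NHYM) bundle.

\begin{defn}
A smooth Hermitian metric $H$ is harmonic if it solves $D_H^*\psi_H=0$, the
Euler-Lagrange equation of \eqref{eq:energy}.
\end{defn}

Our purpose is a simpler proof of the following theorem of Pan, Shen and Zhang
(\cite{PSZ}), which settled \cite[Conjecture 8.7]{KV}.

\begin{thm}\label{thm:m}
A NHYM bundle over a compact K\"ahler manifold has a harmonic metric if and only if it
is semisimple.
\end{thm}

The proof in \cite{PSZ} uses a nonlinear heat flow and a Donaldson functional. Wu and
Zhang (\cite{WZ}) then proved the same equivalence for arbitrary connections over compact
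Riemannian manifolds, by the continuity method. Both proofs first solve a family of
nonlinear equations. Both obtain the $C^1$-estimate from a Bochner formula, and the
$C^0$-estimate from Simpson's analysis of the normalized logarithms of the metrics
(\cite[Section 5]{Sim}).

The proof below needs none of these steps, and it too applies to any connection $D$ over
$(X,g)$. We write $H=Kh$ for a fixed metric $K$ and minimize $\cE$ subject to
\[
\det h=1,\qquad h\le R.
\]
A minimizer $h_R$ exists by Rellich's theorem, and one explicit variation gives a mean
value inequality for $\tr h_R$. If $h_R$ reaches the bound for every $R$, then the kernel
of a limit of $h_R/R$ is a proper invariant subbundle. So if $(E,D)$ is simple, some $h_R$
is a weak solution. The same mean value inequality shows that it is continuous, and
linear theory then shows that it is smooth. We quote only basic facts about Sobolev
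spaces, the scalar Laplacian and its heat kernel, and interior regularity for linear
elliptic systems (Theorem \ref{thm:lin}).

Several of the ideas are borrowed. Energy minimization is a standard route to
equivariant harmonic maps, that is, to the flat case; see \cite{KS,Wen}. Minimizing under a
bound on the range, and then showing that the bound is not reached, is the method of
Hildebrandt, Kaul and Widman (\cite{HKW}). Differential inequalities for $\tr h$ go back
to \cite{Don1,Sim} and are used for smooth metrics in \cite{PSZ,WZ}. Dividing $h$ by its
supremum and taking the kernel of the limit is due to Uhlenbeck and Yau (\cite{UY}). The
use of equation \eqref{eq:pi} to prove that a projection is smooth comes from
\cite[Lemma 2.3]{PSZ}. Deducing continuity from scalar subsolutions is in the spirit of
Caffarelli (\cite{Caf}); related a priori estimates for metrics are in
\cite[Appendix]{CJY}. What we add is the constrained problem with its variation
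\eqref{eq:eta}, and the short arguments for Lemma \ref{l:ker} and Proposition
\ref{p:cont}. No result of the papers just named is assumed.

Section \ref{sec:pre} treats invariant subbundles and the easy half of the theorem.
Section \ref{sec:en} contains three properties of the energy. Section \ref{sec:min}
constructs the minimizers and proves regularity. Section \ref{sec:pf} finishes the proof.

\section{Preliminary}\label{sec:pre}

\begin{defn}
A $D$-subbundle is a smooth subbundle of $E$ preserved by $D$. The pair $(E,D)$ is simple
if its only $D$-subbundles are $0$ and $E$, and semisimple if it is a direct sum of simple
$D$-subbundles.
\end{defn}

A $D$-subbundle of a NHYM bundle is NHYM, since its curvature is the restriction of $F_D$.
So this is the notion of semisimplicity in Theorem \ref{thm:m}. From now on $D$ is
arbitrary.

Let $K$ be a smooth Hermitian metric, and put $\psi=\psi_K$ and $\hD=D_K-\psi$. Adjoints,
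norms and inequalities of endomorphisms refer to $K$ unless we say otherwise. We write
$|a|^2=\tr(a^*a)$, and $\|a\|_\infty$ for the essential supremum of the operator norm.
Scalars are identified with multiples of $\Id$. On $\End(E)$,
\[
Da=D_Ka+[\psi,a],\qquad \hD a=D_Ka-[\psi,a],\qquad (Da)^*=\hD(a^*).
\]
For $1$-forms we set $\alpha\cdot\beta=\sum_i\alpha(e_i)\beta(e_i)$, where $(e_i)$ is an
orthonormal frame of $TX$. Since the trace is cyclic,
\begin{equation}\label{eq:cyc}
\tr(\alpha\cdot[\alpha,a])=0.
\end{equation}

Let $\cA=L^2_1\cap L^\infty(X,\End(E))$ be the space of bounded sections with one weak
derivative in $L^2$. It is a Banach algebra in which the Leibniz rule holds, and it
contains $a^{-1}$ whenever $a\in\cA$ and $a^{-1}$ is bounded.

\begin{defn}
A weak metric is a form $H=Kh=K(h\,\cdot,\cdot)$ with $h=h^*>0$ and $h,h^{-1}\in\cA$.
\end{defn}

This class does not depend on $K$. Neither do $\psi_H\in L^2$ and $\cE(H)$, which are
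still defined by \eqref{eq:def} and \eqref{eq:energy}. Inserting
$d(K(hv,w))=K(\hD(hv),w)+K(hv,Dw)$ in \eqref{eq:def} gives
\begin{equation}\label{eq:psi}
\psi_H=\psi-\tfrac12h^{-1}\hD h.
\end{equation}
The form $B=h^{1/2}\psi_Hh^{-1/2}$ is $K$-self-adjoint. In terms of it,
\begin{equation}\label{eq:B}
\hD h=2h\psi-2h^{1/2}Bh^{1/2}
\end{equation}
and
\begin{equation}\label{eq:E}
\cE(H)=\frac12\int_X\tr(\psi_H\cdot\psi_H)=\frac12\int_X|B|^2.
\end{equation}
Equation \eqref{eq:B} does not involve $h^{-1}$, so it keeps its meaning when $h$
degenerates. This is how invariant subbundles arise.

\begin{lem}\label{l:ker}
Suppose that $h\in\cA$, $h=h^*\ge0$, and \eqref{eq:B} holds for some $B\in L^2$. Then
$\ker h$ agrees almost everywhere with a $D$-subbundle.
\end{lem}

\begin{proof}
For $\eps>0$ let $q_\eps=\eps(\eps+h)^{-1}$ and $b_\eps=(\eps h)^{1/2}(\eps+h)^{-1}$. By
\eqref{eq:B},
\[
\hD q_\eps=-\eps(\eps+h)^{-1}(\hD h)(\eps+h)^{-1}
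=-2(1-q_\eps)\psi q_\eps+2b_\eps Bb_\eps .
\]
The eigenvalues of $q_\eps$ and $b_\eps$ lie in $[0,1]$. As $\eps\to0$ we have, pointwise,
$b_\eps\to0$ and $q_\eps\to\pi$, the orthogonal projection onto $\ker h$. By dominated
convergence, $\hD\pi=-2(1-\pi)\psi\pi$ as distributions. The adjoint equation is
\begin{equation}\label{eq:pi}
D\pi=-2\pi\psi(1-\pi).
\end{equation}
In a local frame, this expresses every first derivative of the bounded matrix $\pi$ as a
polynomial in $\pi$ with smooth coefficients. So $\pi$ has a Lipschitz representative, which
is then $C^1$, and smooth by induction. Its image is a subbundle because $X$ is connected.
If $v=\pi v$, then $(1-\pi)Dv=(D\pi)v=0$, so this subbundle is preserved by $D$.
\end{proof}

\subsection{Harmonic metrics and semisimplicity}\label{ss:easy}
For a weak metric $H$ define
\[
L_H(\eta)=\int_X\tr(\psi_H\cdot D\eta),\qquad\eta\in\cA .
\]
If $H$ is smooth, \eqref{eq:cyc} lets us replace $D$ by $D_H$ here, so
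\begin{equation}\label{eq:L}
L_H(\eta)=\int_X\tr(\eta\,D_H^*\psi_H).
\end{equation}
Thus a smooth metric $H$ is harmonic if and only if $L_H=0$.

Suppose that $K$ is harmonic, and let $\pi$ be the orthogonal projection onto a
$D$-subbundle $S$. Then $(D\pi)\pi=(1-\pi)D\pi=0$, and taking adjoints gives $\pi\hD\pi=0$.
Hence $D\pi=\pi(D\pi-\hD\pi)=-2\pi\psi(1-\pi)$, and
\[
0=L_K(\pi)=-2\int_X|\pi\psi(1-\pi)|^2=-\frac12\int_X|D\pi|^2 .
\]
So $D$ preserves the orthogonal splitting $E=S\oplus S^\perp$, and $K$ is harmonic on both
summands. By induction on the rank, $(E,D)$ is semisimple.

\section{The energy functional on weak metrics}\label{sec:en}

We need the first variation, a compactness property and a mean value inequality.

\begin{lem}\label{l:var}
Let $H=Kh$ be a weak metric and let $\eta\in\cA$ be $H$-self-adjoint. Then
$H_t=Khe^{t\eta}$ is a weak metric for all $t\in\mathbb R$, and
\[
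\frac{d}{dt}\Big|_{t=0}\cE(H_t)=-\frac12L_H(\eta).
\]
\end{lem}

\begin{proof}
The endomorphism $e^{t\eta}$ is self-adjoint and positive for $H$, and $t\mapsto e^{t\eta}$
is a smooth curve of invertible elements of $\cA$. By \eqref{eq:psi},
\[
\psi_{H_t}=\psi+e^{-t\eta}(\psi_H-\psi)e^{t\eta}-\tfrac12e^{-t\eta}\hD e^{t\eta}.
\]
This is a smooth curve in $L^2$, whose derivative at $t=0$ is
\[
[\psi_H-\psi,\eta]-\tfrac12\hD\eta=[\psi_H,\eta]-\tfrac12D\eta .
\]
Now apply \eqref{eq:E} and \eqref{eq:cyc}.
\end{proof}

\begin{lem}\label{l:cpt}
Let $Kh_i$ be weak metrics such that $\|h_i\|_\infty$ and $\cE(Kh_i)$ are bounded. Along a
subsequence, $h_i$ converges almost everywhere to some $h=h^*\ge0$ in $\cA$, and $h$
satisfies \eqref{eq:B} for a form $B$ with $\frac12\int_X|B|^2\le\liminf\cE(Kh_i)$.
\end{lem}

\begin{proof}
The forms $B_i$ associated with $h_i$ are bounded in $L^2$ by \eqref{eq:E}, so $h_i$ is
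bounded in $L^2_1$ by \eqref{eq:B}. By Rellich's theorem, along a subsequence $h_i\to h$
weakly in $L^2_1$ and almost everywhere, and $B_i\to B$ weakly in $L^2$. Since
$h_i^{1/2}\to h^{1/2}$ boundedly and almost everywhere, $h_i^{1/2}B_ih_i^{1/2}$ tends weakly
to $h^{1/2}Bh^{1/2}$. So \eqref{eq:B} passes to the limit. The inequality is the weak lower
semicontinuity of the $L^2$-norm.
\end{proof}

Let $p_t(x,y)$ be the heat kernel of $\Delta=-d^*d$ on functions, and let
$P_tu(x)=\int_Xp_t(x,y)u(y)\,dy$. Recall that $p_t$ is smooth and positive for $t>0$, and
that $p_t(x,y)\,dy$ is a probability measure. As $t\to0$, this measure concentrates at $x$,
and $P_tu\to u$ in $L^2$ for each $u\in L^2$.

\begin{lem}\label{l:mv}
For every smooth metric $K$ there is a constant $C$ with the following property. If
$H=Kh$ is a weak metric and $L_H(\phi h)\ge0$ for all smooth functions $\phi\ge0$, then for
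each $t>0$,
\begin{equation}\label{eq:mv}
\tr h\le e^{Ct}P_t(\tr h)\quad\text{almost everywhere.}
\end{equation}
\end{lem}

\begin{proof}
Let $u=\tr h$ and $C=2\|D_K^*\psi\|_\infty$. Since $\hD h=(Dh)^*$,
\[
\tr\big(h^{-1}\hD h\cdot D(\phi h)\big)=du\cdot d\phi+\phi\,|(Dh)h^{-1/2}|^2\ge du\cdot d\phi .
\]
So \eqref{eq:psi}, and \eqref{eq:L} applied to $K$, give
\[
0\le2L_H(\phi h)\le2L_K(\phi h)-\int_Xdu\cdot d\phi\le\int_Xu\,(C\phi+\Delta\phi).
\]
With $\phi=p_t(x,\cdot)$, this says that $e^{Ct}P_tu(x)$ is nondecreasing in $t$. Its limit
in $L^2$ as $t\to0$ is $u$.
\end{proof}

\section{The constrained minimization problem}\label{sec:min}

By \eqref{eq:psi}, replacing $K$ by $e^fK$ changes the real $1$-form $\tr\psi$ by
$-\frac r2df$. After solving $d^*df=\frac2rd^*\tr\psi$, we may therefore fix $K$ so that
$d^*\tr\psi=0$. If $H=Kh$ is a weak metric with $\det h=1$, then
$\tr\psi_H=\tr\psi-\frac12d\log\det h=\tr\psi$. Hence
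\begin{equation}\label{eq:scalar}
L_H(f\,\Id)=\int_X\tr\psi\cdot df=0\quad\text{for all functions }f\in L^2_1\cap L^\infty .
\end{equation}
For $R\ge1$ let
\[
\cH_R=\{h\in\cA:\ h=h^*,\ 0<h\le R,\ \det h=1\ \text{almost everywhere}\}.
\]
This set contains $\Id$. Its elements satisfy $h\ge R^{1-r}$, so they define weak metrics.

\begin{prop}\label{p:min}
The function $h\mapsto\cE(Kh)$ attains its minimum on $\cH_R$. If $h$ is a minimizer and
$H=Kh$, then:
\begin{enumerate}
\item $h$ satisfies \eqref{eq:mv}, with $C$ independent of $R$;
\item if $\|h\|_\infty<R$, then $L_H=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{l:cpt} to a minimizing sequence. The limit lies in $\cH_R$. As it is
invertible, \eqref{eq:B} determines $B$, so its energy is $\frac12\int_X|B|^2$. It is
therefore a minimizer.

(1) Given a smooth function $\phi\ge0$, take
\begin{equation}\label{eq:eta}
\eta=\phi\,(\bar\lambda-h),\qquad\bar\lambda=\tfrac1r\tr h\le R .
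\end{equation}
This is $H$-self-adjoint and trace-free, so $\det(he^{t\eta})=1$. Let $t\ge0$ be so small
that $t\phi\le1/R$ everywhere. An eigenvalue $\lambda$ of $h$ gives the eigenvalue
\[
\lambda e^{t\phi(\bar\lambda-\lambda)}\le\lambda e^{t\phi(R-\lambda)}\le R
\]
of $he^{t\eta}$; the last inequality holds because the middle term increases with $\lambda$
on $[0,R]$. Thus $he^{t\eta}\in\cH_R$, and Lemma \ref{l:var} gives $L_H(\eta)\le0$. By
\eqref{eq:scalar} this means $L_H(\phi h)\ge0$, so Lemma \ref{l:mv} applies.

(2) If $\eta\in\cA$ is $H$-self-adjoint and trace-free, then $he^{t\eta}\in\cH_R$ for small
$t$ of either sign, so $L_H(\eta)=0$. Such $\eta$ and the scalar sections span $\cA$ over
$\mathbb C$, because $\cA$ is closed under the $H$-adjoint $\eta\mapsto h^{-1}\eta^*h$.
Together with \eqref{eq:scalar}, this gives $L_H=0$.
\end{proof}

\subsection{Regularity of weak solutions}
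The equation $L_H=0$ does not refer to $K$. We may therefore apply Lemma \ref{l:mv} with
any reference metric, and this is enough for continuity.

\begin{prop}\label{p:cont}
If $h\in\cH_R$ and $H=Kh$ satisfies $L_H=0$, then $h$ has a continuous representative.
\end{prop}

\begin{proof}
Fix $x\in X$ and write $d\mu_t=p_t(x,y)\,dy$. For a smooth section $a=a^*>0$ of $\End(E)$, set
\[
u_a=\tr(ah),\qquad m_a=\operatorname*{ess\,lim\,sup}_{y\to x}u_a(y).
\]
Lemma \ref{l:mv} for the reference metric $Ka^{-1}$ gives $u_a\le e^{C_at}P_tu_a$ almost
everywhere. The right side is continuous, so $m_a\le e^{C_at}\int_Xu_a\,d\mu_t$. Also
$\int_X(u_a-m_a)^+d\mu_t\to0$ as $t\to0$, because $u_a$ is bounded and $\mu_t$ concentrates
at $x$. Since $|s|=2s^+-s$, these two facts give
\begin{equation}\label{eq:leb}
\lim_{t\to0}\int_X|u_a-m_a|\,d\mu_t=0 .
\end{equation}

Use a $K$-unitary frame on a small ball $U$ about $x$. We can choose $a$ equal on $U$ to any
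constant positive matrix, and positive matrices span all matrices over $\mathbb C$. So on
$U$ each entry of $h$ is a linear combination of finitely many $u_a$. By \eqref{eq:leb},
there is a constant matrix $A$ with $\int_U|h-A|\,d\mu_t\to0$. Since $h$ takes values in a
compact set of positive matrices of determinant $1$, we have $A>0$ and $\det A=1$.

Now choose $a=A^{-1}$ on $U$. Then $\int_U|u_a-r|\,d\mu_t\to0$, so $m_a=r$ by
\eqref{eq:leb}. The eigenvalues $\lambda_j>0$ of $A^{-1/2}h(y)A^{-1/2}$ have product $1$, so
\[
\sum_{j=1}^r(\lambda_j-1-\log\lambda_j)=u_a(y)-r .
\]
Each summand is nonnegative and is small only when $\lambda_j$ is near $1$. The right side
has essential upper limit $0$ as $y\to x$. Hence $h$ has the essential limit $A$ at $x$.

So $h$ has an essential limit at every point. These limits form a continuous section, which
agrees with $h$ at its Lebesgue points.
\end{proof}

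The remaining step uses the interior $L^p$ and Schauder theory of linear systems, in the
following form (see \cite[Chapters 5 and 7]{GM}).

\begin{thm}\label{thm:lin}
Let $U\subset\mathbb R^m$ be open, and let $v\in L^2_1(U,\mathbb R^N)$ be a weak solution of
$\partial_i(A^{ij}\partial_jv)=\partial_iF^i$. Assume that the $N\times N$ matrices $A^{ij}$
are continuous and that $\langle A^{ij}\xi_j,\xi_i\rangle\ge c\sum_i|\xi_i|^2$ for some $c>0$
and all $\xi_1,\dots,\xi_m\in\mathbb R^N$. Then, locally in $U$:
\begin{enumerate}
\item if $F^i\in L^p$ with $2\le p<\infty$, then $v\in L^p_1$;
\item if $A^{ij},F^i\in C^{k,\gamma}$ with $k\ge0$ and $0<\gamma<1$, then $v\in C^{k+1,\gamma}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{p:smooth}
If $h\in\cH_R$ and $H=Kh$ satisfies $L_H=0$, then $H$ is smooth and harmonic.
\end{prop}

\begin{proof}
Work in local coordinates and a $K$-unitary frame. Write $D=d+\Gamma$ and
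$G^{ij}=g^{ij}\sqrt{\det g}$. Then \eqref{eq:psi} and $L_H=0$ read
\[
2\psi_H=\Gamma+h^{-1}\Gamma^*h-h^{-1}dh,\qquad
\partial_i(G^{ij}\psi_{H,j})+G^{ij}[\Gamma_i,\psi_{H,j}]=0 .
\]
Therefore
\[
\partial_i(G^{ij}h^{-1}\partial_jh)=\partial_i\big(F^i(x,h)\big)+f(x,h,dh),
\]
where $F^i$ and $f$ are smooth and $f$ is \emph{affine} in $dh$. We view this as a linear
system for $h$, with $A^{ij}$ equal to left multiplication by $G^{ij}h^{-1}$. These
coefficients are continuous by Proposition \ref{p:cont}. They satisfy the ellipticity
condition for the inner product $\operatorname{Re}\tr(a^*b)$, because $h^{-1}\ge1/R$.

Locally, $f$ is the divergence of the gradient of its Newtonian potential, and this gradient
has one more derivative than $f$ in the $L^p$ and H\"older scales. We absorb it into $F^i$.
If $h\in L^p_1$, then $f\in L^p$, so Sobolev embedding and Theorem \ref{thm:lin}(1) give
$h\in L^q_1$ for all finite $q\ge p$ with $1/q>1/p-1/\dim X$. Starting from $p=2$, finitely
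many steps give $h\in L^p_1$ with $p>\dim X$. Then $A^{ij},F^i\in C^{0,\gamma}$ for some
$\gamma\in(0,1)$, and Theorem \ref{thm:lin}(2) gives $h\in C^{k,\gamma}$ for all $k$ by
induction. Finally, $H$ is harmonic by \eqref{eq:L}.
\end{proof}

\section{Proof of Theorem \ref{thm:m}}\label{sec:pf}

For each integer $R\ge1$, choose a minimizer $h_R\in\cH_R$.

\begin{prop}\label{p:bound}
If $(E,D)$ is simple, then $\|h_R\|_\infty<R$ for some $R$.
\end{prop}

\begin{proof}
Suppose not, and put $k_R=h_R/R$. A constant factor does not change the energy, so
\[
\|k_R\|_\infty=1,\qquad\det k_R=R^{-r},\qquad\cE(Kk_R)=\cE(Kh_R)\le\cE(K).
\]
Proposition \ref{p:min}(1), with $t=1$, gives
\[
1\le\operatorname*{ess\,sup}_X\tr k_R\le e^C\Big(\max_{X\times X}p_1\Big)\int_X\tr k_R .
\]
By Lemma \ref{l:cpt}, a subsequence of $k_R$ converges boundedly and almost everywhere, as
$R\to\infty$, to a solution $k\ge0$ of \eqref{eq:B}. By Lemma \ref{l:ker}, $\ker k$ agrees
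almost everywhere with a $D$-subbundle. This subbundle is not $0$, since $\det k=0$. It is not
$E$, since $\int_X\tr k>0$. This contradicts simplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
A bundle with a harmonic metric is semisimple by Section \ref{ss:easy}. If $(E,D)$ is simple,
take $R$ as in Proposition \ref{p:bound}. Then $Kh_R$ is a smooth harmonic metric, by
Propositions \ref{p:min}(2) and \ref{p:smooth}. If $(E,D)$ is semisimple, the orthogonal sum
of harmonic metrics on its simple summands is harmonic.
\end{proof}

\end{document}
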